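\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newtheorem{assumptions}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\resol}{\mathfrak{X}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\map}{\mathsf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\lmod}{\text{-mod}}
\DeclareMathOperator{\gr}{gr}
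\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[A Short Proof of Derived Microlocalization]{A Short Proof of Derived Microlocalization for Quantum Symplectic Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the derived microlocalization theorem of McGerty and Nevins. The proof lifts an explicit complex of vector bundles to the quantization, and its only tools beyond standard homological algebra are good filtrations, Serre vanishing, and commutative Grothendieck duality. When the group does not act freely on the semistable locus, the original statement can fail. We prove it in every case in which it is true, and we prove a modified statement for all actions.
\end{abstract}

\maketitle

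\section{Introduction}
Many algebras of representation theory arise by quantum Hamiltonian reduction, and one would like to study their modules on a symplectic resolution, as Beilinson and Bernstein \cite{BB} did for enveloping algebras on the flag variety. For Cherednik algebras of type $A$ this was achieved in \cite{GS1, KR}. The general result at the level of derived categories is due to McGerty and Nevins \cite{MN}: localization is an equivalence as soon as it is cohomologically bounded. The purpose of this paper is to give an elementary proof of their theorem.

\subsection{Microlocalization Theorem}
Let a connected reductive group $G$ act on a smooth affine symplectic variety $\W$ with moment map $\mu$. A character $\chi$ of $G$ determines a projective morphism
\[
f:\resol=\mu^{-1}(0)/\!\!/_{\chi}G\longrightarrow X=\mu^{-1}(0)/\!\!/G.
\]
Let $\A$ be a filtered quantization of $\W$ and $c$ a character of $\fg$. Then $X$ is quantized by an algebra $U_c$. The quantization of $\resol$ used in \cite{MN} is the category $\cE_{\resol}(c)\lmod$ of $c$-twisted equivariant $\A$-modules modulo the {\em unstable} ones, whose associated graded modules vanish on $\mu^{-1}(0)^{ss}$. There is a localization functor
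\[
\LL\map^*:D(U_c)\longrightarrow D(\cE_{\resol}(c)).
\]
Precise definitions are given below. We call a module {\em negligible} if its associated graded module defines the zero sheaf on $\resol$. Every unstable module is negligible.

\begin{thm}[Corollaries \ref{general cor} and \ref{free cor}]\label{main thm}
Under Assumptions \ref{assumptions}, consider the following conditions.
\begin{enumerate}
\item The functor $\LL\map^*$ is bounded: it preserves complexes with bounded cohomology.
\item The functor $\LL\map^*$ gives an equivalence of bounded derived categories.
\item The global dimension of $U_c$ is finite.
\item[(N)] Every negligible module is unstable.
\end{enumerate}
If $G$ acts freely on $\mu^{-1}(0)^{ss}$, then {\rm (N)} holds and {\rm (1)}, {\rm (2)}, {\rm (3)} are equivalent. For an arbitrary action, {\rm (2)} holds if and only if both {\rm (1)} and {\rm (N)} hold. In that case $\LL\map^*$ is also an equivalence of unbounded derived categories.
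\end{thm}

This is \cite[Theorem 1.1]{MN}, under the same assumptions and with one correction. There, (1) is asserted to imply (2) for every action, with no mention of (N). That assertion is false, as we show by two small examples in Section \ref{examples}. Since (2) implies (N), Theorem \ref{main thm} contains every true instance of the original statement.

Alternatively, one can keep the statement and adjust the category. We prove that, for the quotient by negligible modules, (1) and (2) are equivalent for every action, and that they are equivalent to (3) whenever $\resol$ is smooth (Theorem \ref{equiv thm} and Corollary \ref{gl dim}).

\subsection{Methods}
Let $E$ be the quantization of $\cO_{\resol}$ and $P$ that of $\cO_{\resol}(-\ell)$, for $\ell\gg0$. The semi-invariants of weight $\chi^\ell$ form a right $U_c$-module of maps $P\to E$. Transposing a free resolution of this module produces a filtered complex
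\begin{equation}\label{intro complex}
0\longrightarrow P\longrightarrow E^{r_0}\longrightarrow E^{r_1}\longrightarrow\cdots.
\end{equation}
By Grothendieck duality, its associated graded complex has no hypercohomology on $\resol$. Hence \eqref{intro complex} has zero direct image, and receives no nonzero map from the image of localization. But if localization is bounded, then the subcomplex $E^{r_\bullet}$ lies in that image. Its inclusion is therefore zero in the derived category, and it follows that \eqref{intro complex} is exact. So the objects $P$, which generate, lie in the image of localization.

For comparison, the proof in \cite{MN} constructs a functor $\map^!$ by Brown representability, develops \v{C}ech complexes of microlocalized Rees modules, proves a noncommutative duality theorem and the perfectness of direct images, shows that the microlocal category is indecomposable, and transfers the result between left and right modules. We need none of these steps, and we use no result of \cite{MN}. The other approaches known to us give less general statements. Those of \cite{GL} and \cite[Section 1]{Lo} require a tilting bundle with a summand of rank one, and \cite[Theorem A]{BPW} treats all but finitely many parameters on a line.

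Several of our ingredients are borrowed. The use of a trivial dualizing sheaf to exchange left and right orthogonality comes from \cite{BKR}, \cite[Proposition 2.2]{BK}, and \cite{BMR}. McGerty and Nevins also apply commutative duality to the objects $P$, and the direct sum trick that opens the proof of Theorem \ref{equiv thm} is theirs. Transposing a resolution as in \eqref{intro complex} is a standard device of tilting theory (cf.\ \cite{Mi}). Dividing by negligible modules is the $\mathbb{Z}$-algebra point of view of \cite{GS1, BPW}. Finally, Proposition \ref{vanishing} adapts the classical comparison of filtered and graded Ext groups \cite{Bj}; see \cite{GS2} for related results on $\mathbb{Z}$-algebras.

\section{Hamiltonian Reduction and Filtered Modules}
In this section we fix the setting, which is that of \cite{MN}, and record the commutative facts that we use.

\subsection{Classical Hamiltonian Reduction}
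We work over $\C$, with $G$, $\W$, $\mu:\W\to\fg^*$, and $\chi:G\to\Gm$ as in the introduction. For a rational $G$-module $V$, put
\[
V_\ell=\{v\in V \mid g\cdot v=\chi(g)^{-\ell}v \text{ for all } g\in G\}.
\]
We call its elements vectors of {\em weight} $\ell$; for functions, they are the $\chi^\ell$-semi-invariants. The functor $V\mapsto V_\ell$ is exact. Let $R$ be the coordinate ring of the scheme $\mu^{-1}(0)$ and let $S=\bigoplus_{\ell\geq0}R_\ell$, so that $X=\Spec S_0$ and $\resol=\Proj S$. Replacing $\chi$ by a positive power changes neither $\resol$ nor the semistable locus, so we assume that $S_1$ generates $S$ over $S_0$. We write $\cO=\cO_{\resol}$.

The following hypotheses, which are \cite[Assumptions 3.2]{MN}, are in force throughout.
\begin{assumptions}\label{assumptions}
\mbox{}
\begin{enumerate}
\item The morphism $\mu$ is flat.
\item Both $X$ and $\resol$ are Gorenstein, with trivial dualizing sheaves.
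\item $\RR f_*\cO=\cO_X$; that is, $\RR\Gamma(\resol,\cO)=S_0$.
\end{enumerate}
\end{assumptions}

Let $N$ be a finitely generated $G$-equivariant $R$-module. By Hilbert's finiteness theorem, $\bigoplus_{\ell\geq0}N_\ell$ is a finitely generated $S$-module. The associated coherent sheaf $\widetilde N$ is the invariant direct image of $N|_{\mu^{-1}(0)^{ss}}$ under the quotient map $p:\mu^{-1}(0)^{ss}\to\resol$. Serre's theorems \cite[2.2.1, 2.3.1]{EGA} say that
\begin{equation}\label{serre}
N_\ell\xrightarrow{\ \sim\ }\RR\Gamma\big(\resol,\widetilde N(\ell)\big)\qquad\text{for }\ell\gg0.
\end{equation}
Assumption \ref{assumptions}(2) is used only in the next lemma.

\begin{lemma}\label{duality}
Let $\cV$ be a bounded-above complex of vector bundles on $\resol$. If $\RR\Gamma(\resol,\cV)=0$, then $\RR\Gamma(\resol,\cV^\vee)=0$.
\end{lemma}
\begin{proof}
Grothendieck duality for a projective morphism and a bounded-above complex \cite[III.11.1]{H} gives $\RR\Hom(\cV,f^!\cO_X)\cong\RR\Hom(\RR f_*\cV,\cO_X)=0$. Since $f^!$ takes the dualizing complex of $X$ to that of $\resol$, the object $f^!\cO_X$ is a shift of $\cO$ on each connected component.
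\end{proof}

\subsection{Quantum Hamiltonian Reduction}
All filtrations are increasing, exhaustive, and bounded below. A filtered map $d$ is {\em strict} if $d(F_j)=F_j\cap\operatorname{Im}d$ for all $j$; the kernel and cokernel of such a map commute with $\gr$.

\begin{lemma}\label{gr exact}
Let $V'\to V\to V''$ be a complex of filtered vector spaces whose associated graded complex is exact in the middle. Then the complex is exact at $V$, and both maps are strict.
\end{lemma}
\begin{proof}
If $v\in F_jV$ and $dv\in F_{j-1}V''$, then $v\in d(F_jV')+F_{j-1}V$. Iterating this gives all three claims.
\end{proof}

Let $\A$ be a nonnegatively filtered algebra with a rational, filtration-preserving $G$-action and an equivariant Poisson isomorphism $\gr\A\cong\C[\W]$. We are given $n\geq1$ and an equivariant Lie homomorphism $\mu:\fg\to F_n\A$ whose symbol is the classical comoment map, and such that $[\mu(z),-]$ is the action of $z\in\fg$ on $\A$. Fix a character $c:\fg\to\C$.

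Let $\cA=(\A,G,c)\lmod$ be the category of left $\A$-modules with a compatible rational $G$-action whose derivative is given by $z\mapsto\mu(z)+c(z)$. From now on, an unqualified ``module'' is an object of $\cA$. Every module is the union of its finitely generated submodules, and $\cA$ is a locally noetherian Grothendieck category.

A finitely generated module $M$ has a {\em good filtration}, that is, a $G$-stable module filtration for which $\gr M$ is finitely generated. The elements $\mu(z)\in F_n\A$ preserve each step of the filtration, so $\gr M$ is an $R$-module. We write
\[
\ol M=\widetilde{\gr M}
\]
for the resulting coherent sheaf on $\resol$. Since $G$ is reductive, $\gr(M_\ell)=(\gr M)_\ell$. A {\em filtered complex} will mean a complex $C$ of modules with good filtrations and filtered differentials. It determines a complex of sheaves $\ol C$.

For $\ell\geq0$, put $\nu_\ell=\mu+c+\ell\,d\chi$ and
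\[
P_\ell=\big(\A/\A\nu_\ell(\fg)\big)\otimes\chi^{-\ell}.
\]
This is the universal module generated by a vector $e_\ell$ of weight $\ell$:
\begin{equation}\label{represent}
\Hom_{\cA}(P_\ell,M)=M_\ell.
\end{equation}
We give it the filtration induced from $\A$.

\begin{lemma}[cf.\ \cite{Ho}, Proposition 2.4]\label{gr P}
The $R$-module $\gr P_\ell$ is free on the symbol of $e_\ell$. In particular, $\ol{P_\ell}=\cO(-\ell)$.
\end{lemma}
\begin{proof}
Consider the end $\A\otimes\wedge^2\fg\to\A\otimes\fg\to\A$ of the Chevalley-Eilenberg complex of $\nu_\ell$, with $\fg$ placed in filtration degree $n$. Its associated graded is the end of the Koszul complex of $\mu$, which is exact in the middle because $\mu$ is flat. By Lemma \ref{gr exact} the last map is strict, so its cokernel has associated graded $R$.
\end{proof}

The {\em quantum Hamiltonian reduction} is the algebra $U=U_c=P_0^G=\End_{\cA}(P_0)^{\rm op}$. Thus $P_0$ is a filtered $(\A,U)$-bimodule. We have $\gr U=S_0$, so $U$ is noetherian.

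\section{Microlocal Categories}
In this section we define the two quotients of $\cA$ and show that the vanishing of an Ext group can be checked on $\resol$.

\subsection{Unstable and Negligible Modules}
\begin{defn}
A finitely generated module $M$ is {\em unstable} if $\gr M$ vanishes on $\mu^{-1}(0)^{ss}$. It is {\em negligible} if $\ol M=0$, or equivalently if $M_\ell=0$ for $\ell\gg0$. An arbitrary module is unstable, or negligible, if all its finitely generated submodules are.
\end{defn}

Neither notion depends on the good filtration, and each defines a localizing subcategory of $\cA$. Set
\[
\cE_{\resol}(c)\lmod=\cA/(\text{unstable}),\qquad \cC=\cA/(\text{negligible}).
\]
Unstable modules are negligible, so $\cC$ is a quotient of $\cE_{\resol}(c)\lmod$. Condition (N) says that the two categories coincide. We work with $\cC$ until Corollary \ref{general cor}.

We use the following general facts \cite[Chapters II and III]{Ga}. The quotient functor $\pi:\cA\to\cC$ is exact and has a right adjoint $\omega$ with $\pi\omega\cong\operatorname{id}$. The category $\cC$ is a locally noetherian Grothendieck category. If $M$ is finitely generated, then $\pi M$ is noetherian, and so $\Ext^i_{\cC}(\pi M,-)$ commutes with filtered colimits.

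Lemma \ref{gr exact}, applied in all large weights, shows that for a filtered complex $C$,
\begin{equation}\label{local exactness}
H^i(\ol C)=0\quad\Longrightarrow\quad H^i(\pi C)=0.
\end{equation}
Here $H^i$ denotes the cohomology object of a complex.

\subsection{Calculating with Filtered Resolutions}
Let $M$ be a module with a good filtration and let $m\geq0$. An {\em $m$-resolution} of $M$ is a map of filtered complexes $\epsilon:K\to M$ with the following properties: $K$ lies in degrees $\leq0$; each $K^i$ is a finite direct sum of modules $P_\ell$ with $\ell\geq m$, with shifted filtrations; and $\ol K\to\ol M$ is a quasi-isomorphism. By \eqref{local exactness}, $\pi\epsilon$ is then a quasi-isomorphism as well.

\begin{lemma}\label{resolutions}
An $m$-resolution of $M$ exists for every $m$.
\end{lemma}
\begin{proof}
Choose finitely many vectors $v_j\in M_{\ell_j}$, with $\ell_j\geq m$, whose symbols generate the $S$-module $\bigoplus_{k\geq m}\gr M_k$. After shifting filtrations, they define a filtered map $K^0=\bigoplus_j P_{\ell_j}\to M$ whose associated graded is onto in each weight $k\geq m$. By Lemma \ref{gr exact}, $K^0_k\to M_k$ is a strict surjection for these $k$. So if $M'$ is the kernel of $K^0\to M$, with the induced (good) filtration, then $0\to\ol{M'}\to\ol{K^0}\to\ol M\to0$ is exact. Now repeat with $M'$.
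\end{proof}

\begin{lemma}\label{lifting}
Let $C$ be a bounded complex of modules and $\alpha:\pi M\to\pi C$ a morphism in $D(\cC)$. If $m\gg0$, then for every $m$-resolution $\epsilon:K\to M$ there is a chain map $\beta:K\to C$ with $\pi\beta=\alpha\circ\pi\epsilon$.
\end{lemma}
\begin{proof}
Let $\pi C\to I$ be a bounded-below injective resolution, and represent $\alpha$ by a chain map $\pi M\to I$. By adjunction we obtain chain maps $M\to\omega I\leftarrow C$. The cone $T$ of $C\to\omega I$ is bounded below and has negligible cohomology. It suffices to show that the composite $K\to M\to\omega I\to T$ is null-homotopic, since $K\to\omega I$ then factors through $C$ up to homotopy.

Let $Z^0\subseteq T^0$ be the image of $M$. For $i=0,-1,\dots$ in turn, choose a finitely generated submodule $Z^{i-1}\subseteq T^{i-1}$ with $dZ^{i-1}=Z^i\cap dT^{i-1}$. Then $M\to T$ factors through the bounded subcomplex $Z$, and each $H^i(Z)$ embeds in $H^i(T)$. So $\bigoplus_iH^i(Z)$ is finitely generated and negligible. Take $m$ so large that it vanishes in all weights $\ell\geq m$. For these $\ell$ the complex $\Hom(P_\ell,Z)=Z_\ell$ is acyclic. Hence $\Hom^\bullet(K,Z)$ is acyclic, and $K\to Z$ is null-homotopic.
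\end{proof}

Now let $C$ be a bounded filtered complex and $K$ an $m$-resolution of $M$. Filter $\Hom^\bullet(K,C)$ by letting $F_j$ consist of the maps that raise filtration degree by at most $j$. By \eqref{represent}, each term is a finite sum of spaces $C^i_\ell$ with $\ell\geq m$, with shifted filtrations. Apply \eqref{serre} to the finitely many modules $\gr C^i$. We find that for $m\gg0$ the natural maps
\begin{equation}\label{gr Hom}
\gr\Hom^\bullet(K,C)\longrightarrow\Hom^\bullet_{\resol}(\ol K,\ol C)\longrightarrow\RR\Hom_{\resol}(\ol M,\ol C)
\end{equation}
are an isomorphism and a quasi-isomorphism, respectively.

\begin{prop}\label{vanishing}
Let $M$ be a module with a good filtration, $C$ a bounded-below filtered complex, and $i$ an integer. If $\Ext^i_{\resol}(\ol M,\ol C)=0$, then $\Ext^i_{\cC}(\pi M,\pi C)=0$.
\end{prop}
\begin{proof}
Deleting the terms of $C$ in degrees $>i+1$ changes neither group, so we may assume that $C$ is bounded. Let $\alpha\in\Ext^i_{\cC}(\pi M,\pi C)$, and take an $m$-resolution $K$ of $M$ with $m\gg0$. By Lemma \ref{lifting}, $\alpha$ comes from a class in $H^i\Hom^\bullet(K,C)$. This group is zero by \eqref{gr Hom} and Lemma \ref{gr exact}.
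\end{proof}

\section{Direct and Inverse Images and Duality}
In this section we show that localization is fully faithful, and we construct the complex \eqref{intro complex}. No boundedness hypothesis is needed yet.

\subsection{Direct and Inverse Image Functors}
For a left $U$-module $N$, let $\map^*N$ and $\varphi^*N$ be the images of $P_0\otimes_UN$ in $\cE_{\resol}(c)\lmod$ and in $\cC$, respectively. Put $E=\pi P_0$. The functor $\varphi^*$ has right adjoint $\varphi_*=\Hom_{\cC}(E,-)$. Using K-projective and K-injective resolutions \cite[Chapter 14]{KS}, we obtain an adjoint pair on unbounded derived categories,
\[
\LL\varphi^*:D(U)\rightleftarrows D(\cC):\RR\varphi_*.
\]
We recall a standard fact (cf.\ \cite[I.5.3]{H}).

\begin{lemma}\label{termwise}
If $\varphi^*$ or $\varphi_*$ has finite cohomological dimension, then its derived functor can be computed termwise on any complex, bounded or not, of objects that are acyclic for it.
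\end{lemma}
\begin{proof}
By dimension shifting, the cocycles of an exact complex of acyclic objects are acyclic. So the functor keeps such a complex exact. Apply this to the cone of a K-projective resolution with projective terms, respectively a K-injective resolution with injective terms.
\end{proof}

\begin{prop}\label{fully faithful}
\mbox{}
\begin{enumerate}
\item The natural map $U\to\RR\varphi_*E$ is an isomorphism.
\item We have $R^i\varphi_*=0$ for $i>\dim\resol$.
\item The unit $\operatorname{id}\to\RR\varphi_*\LL\varphi^*$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition \ref{vanishing} and Assumption \ref{assumptions}(3), $R^i\varphi_*E=0$ for $i>0$. Let $\epsilon:K\to P_0$ be an $m$-resolution with $m\gg0$, and consider
\begin{equation}\label{End sequence}
0\to\Hom(P_0,P_0)\to\Hom(K^0,P_0)\to\Hom(K^{-1},P_0).
\end{equation}
By \eqref{gr Hom}, its associated graded is $0\to S_0\to\Hom(\ol{K^0},\cO)\to\Hom(\ol{K^{-1}},\cO)$, which is exact because $S_0=\Gamma(\resol,\cO)$. So \eqref{End sequence} is exact. With Lemma \ref{lifting}, this shows that every endomorphism of $E$ has the form $\pi u$ with $u\in\End(P_0)$. If $\pi u=0$, then the image of $u$ is finitely generated and negligible. Hence $u\epsilon=0$ for $m\gg0$, and $u=0$ by \eqref{End sequence}.

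(2) For $M$ finitely generated and $i>\dim\resol$, we have $R^i\varphi_*\pi M=0$ by Proposition \ref{vanishing}. Every object of $\cC$ is a filtered colimit of such objects $\pi M$.

(3) Every object of $D(U)$ is represented by a K-projective complex $Q$ of free modules. The functors $R^i\varphi_*$ commute with direct sums. So by (1) the terms of $\varphi^*Q$ are $\varphi_*$-acyclic and $\varphi_*\varphi^*Q=Q$. Now use (2) and Lemma \ref{termwise}.
\end{proof}

\subsection{A Complex with Zero Direct Image}
Using \eqref{serre}, fix $\ell_0\geq 0$ such that $S_\ell=\RR\Gamma(\resol,\cO(\ell))$ for all $\ell\geq\ell_0$.

\begin{construction}\label{construction}
Let $\ell\geq\ell_0$. The filtered right $U$-module $B=\Hom(P_\ell,P_0)=(P_0)_\ell$ has $\gr B=S_\ell$, which is finitely generated over $\gr U=S_0$. Lift homogeneous generators, pass to the kernel with its induced filtration, and repeat. By Lemma \ref{gr exact}, this yields a resolution
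\begin{equation}\label{res B}
\cdots\to U^{r_1}\to U^{r_0}\to B\to0
\end{equation}
by free right modules of finite rank with shifted filtrations, whose associated graded is also exact.

Write the elements of $U^{r_i}$ as columns. The map $U^{r_0}\to B$ is then a row $b\in B^{r_0}$, and the map $U^{r_{i+1}}\to U^{r_i}$ is left multiplication by a matrix $u_i$ over $U$. Write the elements of $P_0^{r_i}$ as rows, and define
\[
C=\big[\,P_\ell\xrightarrow{\ e_\ell\mapsto b\ }P_0^{r_0}\xrightarrow{\ \cdot u_0\ }P_0^{r_1}\xrightarrow{\ \cdot u_1\ }\cdots\big],
\]
with $P_\ell$ in degree $-1$. If a basis vector of $U^{r_i}$ has filtration degree $a$, give the corresponding generator of $P_0^{r_i}$ filtration degree $-a$. This makes $C$ a filtered complex. Its part in degrees $\geq0$ is $P_0\otimes_UQ$, where $Q$ is the complex of free left $U$-modules dual to $U^{r_\bullet}$.
\end{construction}

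\begin{prop}\label{key}
We have $\RR\varphi_*\pi C=0$ and $H^{-1}(\pi C)=0$.
\end{prop}
\begin{proof}
The differentials of $\ol C$ are given by the symbols of $b$ and of the $u_i$. So $\ol C$ is dual to the complex
\[
\cV=\big[\cdots\to\cO^{r_1}\to\cO^{r_0}\to\cO(\ell)\big]
\]
whose complex of global sections is the associated graded of \eqref{res B}. That complex is exact, the terms of $\cV$ have no higher cohomology, and $\resol$ has finite cohomological dimension. Hence $\RR\Gamma(\resol,\cV)=0$. Lemma \ref{duality} gives $\RR\Gamma(\resol,\ol C)=0$, and Proposition \ref{vanishing} with $M=P_0$ gives $\RR\varphi_*\pi C=0$.

Since $\cO(\ell)$ is globally generated, $\cO^{r_0}\to\cO(\ell)$ is surjective. Its dual is therefore injective, and $H^{-1}(\pi C)=0$ by \eqref{local exactness}.
\end{proof}

\section{Derived Equivalence}

\subsection{Equivalence Theorem}
\begin{thm}\label{equiv thm}
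If $\LL\varphi^*$ is bounded, then $\LL\varphi^*$ and $\RR\varphi_*$ are mutually quasi-inverse equivalences between $D(U)$ and $D(\cC)$, and between $D^b(U)$ and $D^b(\cC)$.
\end{thm}
\begin{proof}
The functor $\varphi^*$ has finite cohomological dimension. Otherwise there would be $U$-modules $N_i$ with $L_i\varphi^*N_i\neq0$ for infinitely many $i$, and $\LL\varphi^*(\bigoplus N_i)$ would be unbounded.

Let $\ell\geq\ell_0$, and let $C$ and $Q$ be as in Construction \ref{construction}. There is an exact sequence of complexes
\[
0\to\varphi^*Q\to\pi C\to\pi P_\ell[1]\to0.
\]
By Lemma \ref{termwise}, $\varphi^*Q\cong\LL\varphi^*Q$. So, as a morphism of $D(\cC)$, the first map lies in
\[
\Hom(\LL\varphi^*Q,\pi C)=\Hom(Q,\RR\varphi_*\pi C),
\]
which is zero by Proposition \ref{key}. The long exact sequence now shows that $H^i(\pi C)$ embeds in $H^i(\pi P_\ell[1])$, and so vanishes for $i\neq-1$. It vanishes for $i=-1$ by Proposition \ref{key}. Thus $\pi C$ is exact, and
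\begin{equation}\label{in image}
\pi P_\ell\cong\LL\varphi^*Q.
\end{equation}

Next, let $N$ be a complex in $\cC$ with $\RR\varphi_*N=0$. We claim that $N$ is exact. By \eqref{in image} and adjunction, $\Hom_{D(\cC)}(\pi P_\ell,N[i])=0$ for all $i$ and all $\ell\geq\ell_0$. Apply $\omega$ termwise and put $H=H^i(\omega N)$, so that $\pi H=H^i(N)$. A vector $v\in H_\ell$ with $\ell\geq\ell_0$ lifts to a cocycle of weight $\ell$, that is, to a chain map $P_\ell\to\omega N[i]$. This map becomes zero in $D(\cC)$, so $\A v$ is negligible. The sum $H'$ of all these submodules $\A v$ is then negligible. So is $H/H'$, since it vanishes in all weights $\ell\geq\ell_0$. Hence $\pi H=0$, proving the claim.

By Proposition \ref{fully faithful}(3) the unit of the adjunction is invertible. Consequently $\RR\varphi_*$ kills the cone of the counit, which is zero by the claim. This gives the unbounded equivalence. Both functors are bounded, by hypothesis and by Proposition \ref{fully faithful}(2), so the equivalence restricts to the bounded categories.
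\end{proof}

\subsection{Corollaries and Proof of Theorem \ref{main thm}}
\begin{corollary}\label{gl dim}
If $U$ has finite global dimension, then $\LL\varphi^*$ is bounded. The converse holds if $\resol$ is smooth.
\end{corollary}
\begin{proof}
The first statement is clear. For the converse, Proposition \ref{vanishing} and smoothness give $\Ext^i_{\cC}(\pi M,\pi M')=0$ for finitely generated $M,M'$ and $i>\dim\resol$. Let $d$ be the cohomological dimension of $\varphi^*$, which we saw is finite. If $N$ and $N'$ are finitely generated $U$-modules, then $\LL\varphi^*N$ and $\LL\varphi^*N'$ have cohomology in degrees $[-d,0]$. Resolving by free modules of finite rank shows that each cohomology object has the form $\pi M$ with $M$ finitely generated. Therefore
\[
\Ext^i_U(N,N')=\Hom(\LL\varphi^*N,\LL\varphi^*N'[i])=0\qquad\text{for }i>d+\dim\resol.
\]
Since $U$ is noetherian, its global dimension is at most $d+\dim\resol$.
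\end{proof}

We now return to $\cE_{\resol}(c)\lmod$ and the conditions of Theorem \ref{main thm}.

\begin{corollary}\label{general cor}
Condition {\rm (2)} holds if and only if {\rm (1)} and {\rm (N)} hold. In that case $\LL\map^*$ is an equivalence of unbounded derived categories.
\end{corollary}
\begin{proof}
If (N) holds, then $\map^*=\varphi^*$, so (1) gives both equivalences by Theorem \ref{equiv thm}. Conversely, assume (2), which includes (1). Let $q:\cE_{\resol}(c)\lmod\to\cC$ be the exact quotient functor. Then $\LL\varphi^*=q\circ\LL\map^*$ is bounded, and hence is an equivalence of bounded derived categories by Theorem \ref{equiv thm}. So $q$ also induces such an equivalence. In particular $q$ kills no nonzero object, which is condition (N).
\end{proof}

\begin{corollary}\label{free cor}
If $G$ acts freely on $\mu^{-1}(0)^{ss}$, then {\rm (N)} holds and {\rm (1)}, {\rm (2)}, {\rm (3)} are equivalent.
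\end{corollary}
\begin{proof}
A moment map is a submersion at points with trivial stabilizer, so $\mu^{-1}(0)^{ss}$ is smooth. By Luna's slice theorem \cite{Lu}, $p:\mu^{-1}(0)^{ss}\to\resol$ is a principal $G$-bundle. Hence $\resol$ is smooth, and by descent the restriction of $\gr M$ to $\mu^{-1}(0)^{ss}$ is $p^*\ol M$. This proves (N). Now apply Corollaries \ref{gl dim} and \ref{general cor}.
\end{proof}

\subsection{Non-Free Actions}\label{examples}
We finish by showing that (N) cannot be omitted. Let $G=\Gm$ act on $\C$ with weight $w>0$. Take $\W=T^*\C$, $\A=\C\langle x,\partial\rangle$ with the order filtration, $\mu(1)=-wx\partial$, and $c=0$. The moment map is flat and $R=\C[x,\xi]/(x\xi)$, so $X$ is a point and $U=\C$. In both examples below $\resol$ is also a point. Thus Assumptions \ref{assumptions} and conditions (1) and (3) hold. If (2) held, every object of $\cE_{\resol}(c)\lmod$ would be a direct sum of copies of the image of $P_0$.

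\begin{example}
Let $w=2$ and $\chi(g)=g^2$, so that $S=\C[x]$ and the semistable locus is $\{x\neq0\}$. Let $M=x^{1/2}\C[x,x^{-1}]$, with $g\cdot x^a=g^{-2a}x^a$. This is an object of $\cA$ whose singular support contains the zero section, so it is nonzero in $\cE_{\resol}(c)\lmod$. The element $-1\in G$ acts trivially on $\A$, and so defines an automorphism of the identity functor of $\cE_{\resol}(c)\lmod$. It acts by $1$ on $P_0$ and by $-1$ on $M$. Hence (2) fails.
\end{example}

\begin{example}
For an effective action, let $w=1$ and let $\chi$ be trivial, so that $\cE_{\resol}(c)\lmod=\cA$. The nonzero module $M=\C[x,x^{-1}]/\C[x]$ has $\Hom(P_0,M)=M^G=0$. Again (2) fails.
\end{example}

In each case $M$ is negligible but not unstable. The argument of \cite{MN} uses (N) implicitly at the end of its Section 4, where ampleness is invoked to conclude that a module which is not unstable has nonzero semi-invariant sections of large weight. For a related study of the kernel of global sections on weighted projective stacks, see \cite{ER}.

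\end{document}
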